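\documentclass[peerreview]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Cosets of Prime-Field Reed--Solomon Codes Attain the Normal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A concatenated scheme is analyzed in which a word from a coset of a Reed--Solomon code over a prime field is transmitted digit by digit. The parity checks are fixed and explicit, and only the coset is chosen by averaging. The scheme is shown to attain the channel dispersion of every binary memoryless symmetric channel, including the binary symmetric and the binary input Gaussian channels. At blocklength $N$ and error probability $P_e$ it carries $NC-\sqrt{NV}Q^{-1}(P_e)-N^{o(1)}$ nats, which is optimal up to the last term. Constant composition subcodes do the same on every discrete memoryless channel of positive dispersion, and the optimal moderate deviations exponent is also attained. These results follow from a general bound, which turns estimates that are accurate only on the exponential scale into second order optimality. As a byproduct, a binary linear code is shown to attain the normal approximation whenever its weight distribution is at most $e^{o(N)}$ times the binomial one and its dual distance is linear in $N$.
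\end{abstract}

\section{Introduction}\label{sec:intro}
The normal approximation of Strassen \cite{strassen} and of Polyanskiy, Poor and Verd\'u \cite{ppv} is the usual benchmark for codes of finite length. On a channel with capacity $C$ and dispersion $V$, the best code of length $N$ and error probability $P_e$ carries about $NC-\sqrt{NV}Q^{-1}(P_e)$ nats. Achievability is proved by random coding, but simulations indicate that classical algebraic codes come very close. Goldin and Burshtein \cite{gb} used the approximation to design concatenated polar schemes, and found that it predicts the error rate obtained with outer BCH codes. Their bounds concern random or optimal outer codes. It is natural to ask whether an algebraic code can be proved to behave in this way.

Considerable progress has been made on structured codes. The gap to capacity of polar codes \cite{arikan} decays polynomially, but more slowly than $N^{-1/2}$ \cite{hau}. Large kernels, drawn at random or found by search, give a gap of $N^{-1/2+\alpha}$ for any $\alpha>0$ \cite{fazeli,gry,wd}. Reed--Muller (RM) and BCH codes achieve capacity on the binary erasure channel (BEC) \cite{kudekar}, and RM codes do so on all binary memoryless symmetric (BMS) channels \cite{rp,as}. The error probability of RM codes on the BEC and on the binary symmetric channel (BSC) has a transition of almost optimal width \cite{hkopu}. Very recently their gap to capacity on the BEC was shown to be $N^{-1/2+o(1)}$ \cite{rmbec}. None of these results gives the optimal coefficient of $N^{-1/2}$. We are not aware of a published result that does so on the BSC for a fixed algebraic system of parity checks.

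In this work we obtain such a result for Reed--Solomon (RS) codes. For a binary input channel the scheme is as follows. Let $p$ be a prime between $2^b$ and $2^{b+1}$. Divide a binary word of length $N=nb$ into $n$ blocks of $b$ bits, and read the blocks as integers $u_1,\dots,u_n$. The word is a codeword if
\begin{equation}\label{eq:checks}
\sum_{l=1}^n u_l\,\alpha_l^{\,j}\equiv s_j \pmod p,\qquad j=0,\dots,r-1,
\end{equation}
where $\alpha_1,\dots,\alpha_n$ are distinct residues. Thus the outer code is a coset of a (generalized) RS code, and the inner map is binary expansion. Power sum checks modulo a prime go back to Varshamov \cite{varshamov}. As an example, for $b=8$ and $n=p=257$ we obtain the bytewise binary image of a coset of a full length RS code, without the words that contain the symbol $256$. We show that, for every choice of the points $\alpha_l$, a suitable coset attains the normal approximation up to $N^{o(1)}$ nats. The result concerns maximum likelihood (ML) decoding, and no claim is made about complexity.

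The main difficulty is one of precision. Our algebraic estimate counts codewords only up to a factor of $\exp\{O(N\ln\ln N/\ln N)\}$, whereas the union bound would require a factor of $\exp\{o(\sqrt N)\}$. We therefore use the count only to show that two words with the same syndrome look like independent samples from the posterior distribution. Suppose that some syndrome is shared by many likely words. It then says little about any single coordinate, and so neighboring syndromes must be about as crowded. However, crowded syndromes are rare, and a rare set cannot contain most of its neighbors unless the dual code has many light words. Hence crowded syndromes carry very little probability.

Several of the ingredients have earlier sources. The counting argument uses the hidden derivative interpolation of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{bcpzz}, which was developed further by Jeronimo \cite{jeronimo} and applied to input lists of bounded size. We need lists that are almost as large as the field. We therefore redo the dimension count, with soft multiplicities in the manner of Koetter and Vardy \cite{kv}. The solutions of the resulting differential equation are counted as in Kopparty \cite{kopparty}. The link between light dual words and expansion in the space of syndromes appears in \cite{ft,ns}. Pernice, Sprumont and Wootters \cite{psw} passed from list decoding to unique decoding at first order. The passage used here is different, since it must cost much less than $\sqrt N$ nats.

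Section \ref{sec:background} introduces the notation. In Section \ref{sec:general} we bound the error probability for an arbitrary additive system of parity checks. In Section \ref{sec:rs} we apply the bound to RS codes and derive the normal approximation. Section \ref{sec:comparison} compares the bounds with known ones and treats binary linear codes, and Section \ref{sec:conclusion} lists what remains open. Two longer proofs are given in the appendices.

\section{Background on Coset Coding}\label{sec:background}
Logarithms are natural. Let $W$ be a memoryless channel with input alphabet $\cX=\{0,\dots,B-1\}$, $B\ge2$, and an arbitrary output alphabet. Let $P$ be an input distribution with $P_{\min}=\min_aP(a)>0$. Denote the output distribution by $P_Y$ and the posterior probability of input $a$ by $q(a|y)$. We make two nondegeneracy assumptions. First, the distributions $W(\cdot|a)$ are distinct. Second, there are inputs $a_0\ne a_1$ for which
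\[
\tau\triangleq\E\,[q(a_0|Y)\,q(a_1|Y)]>0 .
\]
We put $g=a_1-a_0$. Both assumptions hold for a BMS channel with $0<C<\ln2$ and uniform $P$.

For $0<\sigma\le1/2$, let $W_\sigma=(1-\sigma)W+\sigma P_Y$. This channel replaces the output of $W$, with probability $\sigma$, by an independent sample of $P_Y$. Its output distribution is again $P_Y$, and its posterior is
\begin{equation}\label{eq:qsigma}
q_\sigma(a|y)=(1-\sigma)q(a|y)+\sigma P(a).
\end{equation}
Total variation distances between rows are multiplied by $1-\sigma\ge1/2$. Hence there is a constant $Z<1$ that bounds the Bhattacharyya coefficient of any two distinct inputs, for $W$ and for every $W_\sigma$.

Let $G$ be a finite abelian group, and let $h_1,\dots,h_N\in G$. The syndrome of $x\in\cX^N$ and the code with syndrome $s$ are
\[
\syn(x)=\sum_{i=1}^Nx_ih_i,\qquad \cC_s=\{x\in\cX^N:\syn(x)=s\}.
\]
As in Slepian--Wolf coding \cite{sw}, we first take $X$ to be i.i.d.\ with law $P$, and give the decoder both the channel output $Y$ and $\syn(X)$. The relevant random variable is
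\[
\imath(X|Y)=-\sum_{i=1}^N\ln q(X_i|Y_i).
\]
With a random binning in place of $\syn$, decoding succeeds with high probability once $\imath(X|Y)$ is slightly below $\ln|G|$. Our aim is to prove the same for fixed parity checks.

The \emph{RS scheme} has an integer $b\ge2$, a prime $p$ and a length $n$ that satisfy
\begin{equation}\label{eq:params}
B^b\le p\le 2B^b,\qquad p/(3B)\le n\le p,\qquad N=nb .
\end{equation}
Fix distinct $\alpha_1,\dots,\alpha_n\in\F_p$ and $1\le r<n$. Coordinates are indexed by pairs $(l,j)$ with $1\le l\le n$ and $0\le j<b$. We take
\[
G=\F_p^r,\qquad h_{l,j}=B^j(1,\alpha_l,\dots,\alpha_l^{r-1}).
\]
With $u_l(x)=\sum_jB^jx_{l,j}$, the equation $\syn(x)=s$ is \eqref{eq:checks}. The map $u:\cX^N\to\F_p^n$ is injective. Two words have the same syndrome exactly when $u(x)-u(x')$ lies in
\begin{equation}\label{eq:grs}
\mathrm{RS}=\{(v_lf(\alpha_l))_{l=1}^n:\ f\in\F_p[T],\ \deg f<n-r\},\qquad v_l=\prod_{l'\ne l}(\alpha_l-\alpha_{l'})^{-1}.
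\end{equation}
This code has minimum distance $r+1$.

The restrictions \eqref{eq:params} cost only $O(\ln N')$ channel uses at any large prescribed length $N'$. Indeed, take the least $b$ with $bB^b\ge N'$, a prime $p$ from Bertrand's postulate, and $n=\lfloor N'/b\rfloor$.

\section{Bounds on the error probability}\label{sec:general}
In this section $G$ and $h_1,\dots,h_N$ are arbitrary. Fix $\sigma\in(0,1/2]$, and let $\tilde Y$ be the output of $W_\sigma$ on input $X$. For an output word $y$ write
\[
P_y(x)=\prod_{i=1}^Nq_\sigma(x_i|y_i),\qquad \imath_y(x)=-\ln P_y(x).
\]
The \emph{overlap} of two words is
\[
O_y(x,x')=\sum_{i=1}^N\sum_{a\in\cX}\big(\one\{x_i=a\}-q_\sigma(a|y_i)\big)\big(\one\{x'_i=a\}-q_\sigma(a|y_i)\big).
\]
Each coordinate contributes a number in $[-2,2]$. The contributions have mean zero when $x$ and $x'$ are independent samples of $P_y$.

Our bound involves two parameters of the parity checks. The first measures the pairs that have the same syndrome and a large overlap:
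\begin{equation}\label{eq:beta}
\beta_\sigma(\epsilon)\triangleq\E\sum_{\substack{x\ne x',\ \syn(x)=\syn(x')\\ O_{\tilde Y}(x,x')>\epsilon N}}\min\Big\{|G|\,P_{\tilde Y}(x)P_{\tilde Y}(x'),\ \sqrt{P_{\tilde Y}(x)P_{\tilde Y}(x')}\Big\}.
\end{equation}
The second counts the light dual words, that is, the characters $\chi$ of $G$ that vary slowly:
\begin{equation}\label{eq:M}
M(\delta)\triangleq\#\Big\{\chi:\ \sum_{i=1}^N|1-\chi(gh_i)|^2\le\delta N\Big\}\ge1 .
\end{equation}

We begin with an inequality for a single channel use.

\begin{lemma}\label{lem:var}
For every bounded complex function $A$ and every complex $\zeta$ with $|\zeta|=1$,
\[
\Var\big(A(\tilde Y_1)\zeta^{X_1}\big)\ge\frac{\tau}{20}\,|1-\zeta^g|^2\ \E|A(\tilde Y_1)|^2 .
\]
\end{lemma}
\begin{IEEEproof}
Denote the variance by $v$ and put $c=|1-\zeta^g|$. We may assume $0<c\le2$. Let $R=q_\sigma(a_0|\tilde Y_1)q_\sigma(a_1|\tilde Y_1)$. Then $R\le1/4$, and $\E R\ge\tau/4$ by \eqref{eq:qsigma}. The conditional variance of $\zeta^{X_1}$ given $\tilde Y_1$ is
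\[
\sum_{a<a'}q_\sigma(a|\tilde Y_1)q_\sigma(a'|\tilde Y_1)|\zeta^a-\zeta^{a'}|^2\ge c^2R,
\]
so $v\ge c^2\E[R|A|^2]$. Taking absolute values does not increase the variance, so also $v\ge\Var|A|$. The triangle inequality in $L^2$ now gives
\[
\E|A|\cdot\sqrt{\E R}\le\big\||A|\sqrt R\big\|_2+\big\|(|A|-\E|A|)\sqrt R\big\|_2\le\frac{\sqrt v}{c}+\frac{\sqrt v}{2}\le\frac{2\sqrt v}{c}.
\]
Therefore $\E|A|^2\le(\E|A|)^2+v\le16v/(\tau c^2)+v\le20v/(\tau c^2)$.
\end{IEEEproof}

For real $\lambda$ and $\theta>0$ define
\[
S_\lambda(s,y)=\sum_{x\in\cC_s,\ \imath_y(x)\ge\lambda}P_y(x),\qquad
m(\theta,\lambda)=\E\sum_{s\in G}S_\lambda(s,\tilde Y)\,\one\{S_\lambda(s,\tilde Y)\ge\theta\}.
\]
Equivalently,
\begin{equation}\label{eq:mprob}
m(\theta,\lambda)=\Pr\big\{\imath_{\tilde Y}(X)\ge\lambda,\ S_\lambda(\syn(X),\tilde Y)\ge\theta\big\}.
\end{equation}
Every term of $S_\lambda$ is at most $e^{-\lambda}$. So, for $\theta\gg e^{-\lambda}$, the quantity $m(\theta,\lambda)$ is the mass of the crowded syndromes. The next lemma is the main step. It shows that this mass decays geometrically.

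\begin{lemma}\label{lem:recursion}
For every $\delta>0$ there are constants $\kappa\in(0,1)$, $\omega>0$, $\epsilon\in(0,\tau/8]$ and $K_0$, depending only on $B$, $\tau$ and $\delta$, with the following property. If $\theta\ge\max\{2e^{-\lambda}/\epsilon,\ 2M(\delta)/|G|\}$, then
\[
m(4\theta/\kappa,\ \lambda+\omega)\le e^{-1}m(\theta,\lambda)+K_0\,\beta_\sigma(\epsilon).
\]
\end{lemma}
The proof is given in Appendix \ref{app:recursion}.

From now on $\epsilon$ is the constant of Lemma \ref{lem:recursion}, and $\rho=\ln|G|$. The \emph{rank} of $X$ is the number of words $x\in\cC_{\syn(X)}$ with $P_{\tilde Y}(x)\ge P_{\tilde Y}(X)$.

\begin{lemma}\label{lem:list}
There is a constant $K_1$, depending only on $B$, $\tau$ and $\delta$, such that for every integer $t\ge1$,
\[
\Pr\big\{\imath_{\tilde Y}(X)\le\rho,\ \text{the rank of $X$ exceeds }(\rho+1)M(\delta)e^{K_1t}\big\}\le(\rho+1)\big(e^{-t}+2K_0\beta_\sigma(\epsilon)\big).
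\]
\end{lemma}
\begin{IEEEproof}
Fix an integer $\lambda\in[0,\rho]$. For $0\le j\le t$ put
\[
\lambda_j=\lambda-(t-j)\omega,\qquad\theta_j=(4/\kappa)^j(2/\epsilon)M(\delta)e^{-\lambda_0}.
\]
Every pair $(\theta_j,\lambda_j)$ satisfies the hypothesis of Lemma \ref{lem:recursion}. Since $m\le1$, applying that lemma $t$ times gives $m(\theta_t,\lambda)\le e^{-t}+2K_0\beta_\sigma(\epsilon)$. For a suitable $K_1$ we have $\theta_t\le M(\delta)e^{K_1t-1-\lambda}$.

Now use \eqref{eq:mprob} and a union bound over $\lambda$. Outside an event of the stated probability,
\[
S_\lambda(\syn(X),\tilde Y)<M(\delta)e^{K_1t-1-\lambda}
\]
for all integers $0\le\lambda\le\min\{\rho,\imath_{\tilde Y}(X)\}$. For each such $\lambda$, at most $M(\delta)e^{K_1t}$ words of $\cC_{\syn(X)}$ have $\imath_{\tilde Y}(x)\in[\lambda,\lambda+1)$. When $\imath_{\tilde Y}(X)\le\rho$, these intervals cover all the words counted by the rank.
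\end{IEEEproof}

It remains to pick the transmitted word from the list. This is the purpose of $W_\sigma$. The decoder degrades its own observation in order to form the list, and then uses the withheld information to choose within it.

\begin{theorem}\label{thm:general}
Fix $P$, $W$ and $\delta>0$. There are constants $\epsilon>0$ and $K$ for which the following holds. Let $N\ge K$, $|G|\le B^N$ and $\ln N\le\Delta\le N/K$. Suppose that
\[
M(\delta)\le e^{\Delta}\qquad\text{and}\qquad\beta_\sigma(\epsilon)\le e^{-K\Delta}\quad\text{for all }\sigma\in(0,1/2].
\]
Then there is a randomized decoder $\hat X$, with inputs $Y$ and $\syn(X)$, such that
\begin{equation}\label{eq:main}
\Pr\big\{\hat X\ne X,\ \imath(X|Y)\le\ln|G|-K\Delta\ln N\big\}\le e^{-\Delta}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Put $t=\lceil4\Delta\rceil$ and $L=\lceil(\rho+1)M(\delta)e^{K_1t}\rceil$. For large $N$ we have $\rho+1\le N^2\le e^{2\Delta}$, so $L\le e^{K_2\Delta}$ for a constant $K_2$. Let $c_0=(1-Z)P_{\min}$ and $\sigma=K_3\Delta/N$, where $K_3\ge6$ and $c_0K_3\tau/32\ge K_2+2$. The constant $K$ is chosen last. In particular $K\ge2K_3$, so that $\sigma\le1/2$. Write $\beta=\beta_\sigma(\epsilon)$.

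The decoder draws independent Bernoulli$(\sigma)$ flags $J_1,\dots,J_N$. It sets $\tilde Y_i=Y_i$ if $J_i=0$, and draws $\tilde Y_i$ afresh from $P_Y$ if $J_i=1$. Let $\mu$ be the posterior distribution of $X$ given only $\tilde Y$ and $\syn(X)$. Let $\cL$ consist of the $L$ most likely words under $\mu$, or of the whole coset if it is smaller. The decoder outputs the word of $\cL$ that is most likely given all its information. We bound the probabilities of four events.

\emph{1) The degradation is too costly.} By the Chernoff bound, $\sum_iJ_i\le2\sigma N$ except with probability $e^{-\sigma N/3}\le e^{-2\Delta}$. When this holds, \eqref{eq:qsigma} gives
\[
\imath_{\tilde Y}(X)\le\imath(X|Y)-N\ln(1-\sigma)+2\sigma N\ln\frac1{\sigma P_{\min}}\le\imath(X|Y)+K\Delta\ln N .
\]
On the event in \eqref{eq:main} it follows that $\imath_{\tilde Y}(X)\le\rho$.

\emph{2) The list misses $X$.} By Lemma \ref{lem:list},
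\[
\Pr\{\imath_{\tilde Y}(X)\le\rho,\ X\notin\cL\}\le e^{2\Delta}(e^{-4\Delta}+2K_0\beta)\le2e^{-2\Delta}.
\]

\emph{3) A distant word of the list is chosen.} Given $X$ and $\tilde Y$, the pairs $(J_i,Y_i)$ are independent. Given $X_i=a$ and $\tilde Y_i=y$, the flag equals $1$ with probability
\[
\pi_a=\sigma P(a)/q_\sigma(a|y)\ge\sigma P_{\min}.
\]
In that case $Y_i$ has law $W(\cdot|a)$, and otherwise $Y_i=y$. For inputs $a\ne a'$, the Bhattacharyya coefficient of this additional observation is thus at most
\[
\sqrt{(1-\pi_a)(1-\pi_{a'})}+Z\sqrt{\pi_a\pi_{a'}}\le1-(1-Z)\sqrt{\pi_a\pi_{a'}}\le e^{-c_0\sigma}.
\]
Writing $d_H$ for Hamming distance, we obtain
\begin{equation}\label{eq:bhat}
\Pr\{X\in\cL,\ \hat X\ne X\}\le\E\sum_{x\ne x'\in\cL}\sqrt{\mu(x)\mu(x')}\ e^{-c_0\sigma d_H(x,x')}.
\end{equation}
Since $\sum_{x,x'\in\cL}\sqrt{\mu(x)\mu(x')}\le L$, the pairs with $d_H\ge\tau N/32$ contribute at most $Le^{-c_0\sigma\tau N/32}\le e^{-2\Delta}$.

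\emph{4) A nearby word of the list is chosen.} Let $X'$ be a conditionally independent sample of $\mu$. By the Cauchy--Schwarz and Jensen inequalities, the remaining pairs in \eqref{eq:bhat} contribute at most
\begin{equation}\label{eq:near}
L\sqrt{\Pr\{0<d_H(X,X')<\tau N/32\}} .
\end{equation}
The overlap $O_{\tilde Y}(X,X)$ is a sum of i.i.d.\ terms in $[0,2]$ whose mean is $1-\E\sum_aq_\sigma(a|\tilde Y_1)^2\ge\tau/2$. By Hoeffding's inequality it is at least $\tau N/4$, except with probability $e^{-\tau^2N/32}$. Changing one coordinate of the second word changes the overlap by at most $4$. Outside the exceptional event, $d_H(X,X')<\tau N/32$ therefore implies $O_{\tilde Y}(X,X')>\tau N/8\ge\epsilon N$.

Given $\tilde Y=y$, a pair $x,x'\in\cC_s$ occurs with probability $P_y(x)P_y(x')/P_y(\cC_s)$. This is always at most $\sqrt{P_y(x)P_y(x')}$. For $0<\xi\le1$, the syndromes with $P_y(\cC_s)<\xi/|G|$ have total probability at most $\xi$. For the other syndromes, the probability of the pair is at most $|G|P_y(x)P_y(x')/\xi$. Hence
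\[
\Pr\{X\ne X',\ O_{\tilde Y}(X,X')>\epsilon N\}\le\inf_{0<\xi\le1}(\xi+\beta/\xi)=2\sqrt\beta .
\]
So \eqref{eq:near} is at most $L(e^{-\tau^2N/32}+2\sqrt\beta)^{1/2}$, which is at most $e^{-2\Delta}$ when $K$ is large.

The four bounds add up to at most $5e^{-2\Delta}\le e^{-\Delta}$.
\end{IEEEproof}

The constants $\epsilon$ and $\delta$ do not depend on $N$. This is the reason that estimates on the exponential scale suffice to verify the hypothesis on $\beta_\sigma$.

\section{Bounds and approximations for Reed--Solomon codes}\label{sec:rs}
\subsection{Achievable bound}
Both hypotheses of Theorem \ref{thm:general} will follow from one counting lemma.

\begin{lemma}\label{lem:count}
Let $p\ge17$ be prime, and let $1\le k\le n\le p$ and $8\le d\le p$ be integers. Let $\alpha_1,\dots,\alpha_n\in\F_p$ be distinct, and let $\pi_1,\dots,\pi_n$ be probability distributions on $\F_p$. At most $p^{9d}$ polynomials $f\in\F_p[T]$ of degree less than $k$ satisfy
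\begin{equation}\label{eq:score}
\sum_{l=1}^n\ln\big(d\,\pi_l(f(\alpha_l))\big)\ge k\ln d+n(3\ln\ln d+7).
\end{equation}
\end{lemma}
The proof is given in Appendix \ref{app:count}.

In the rest of this subsection we consider the RS scheme with $r_0\le r/n\le1-r_0$, where $r_0>0$ is fixed. All statements are for sufficiently large $b$, uniformly in $p$, $n$, $r$ and the evaluation points. By \eqref{eq:params}, $n=\Theta(N/\ln N)$ and $n\ln p=N\ln B+O(n)$.

\begin{lemma}\label{lem:M}
For every $\eta\in(0,1)$ there is $\delta>0$ such that $M(\delta)\le\exp(N^\eta)$.
\end{lemma}
\begin{IEEEproof}
Write $\mathbf e(x)=\exp(2\pi\mathrm ix)$. The characters of $G$ are indexed by the polynomials $f$ of degree less than $r$, with $\chi_f(h_{l,j})=\mathbf e(B^jf(\alpha_l)/p)$. Multiplication by $g$ permutes these polynomials. So $M(\delta)$ is the number of $f$ that satisfy
\begin{equation}\label{eq:light}
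\sum_{l=1}^nE(f(\alpha_l))\le\delta N,\qquad\text{where}\quad E(u)=\sum_{j=0}^{b-1}|1-\mathbf e(B^ju/p)|^2 .
\end{equation}
Consider the first $b$ digits of $u/p$ in base $B$, for $0\le u<p$. Each string of digits arises from at most two values of $u$. If digits $j+1$ and $j+2$ differ, then $B^ju/p$ is at distance at least $B^{-2}$ from the integers, and the $j$th term of $E(u)$ is at least $16B^{-4}$. Hence, for $\gamma>0$,
\[
\Sigma\triangleq\sum_{u\in\F_p}e^{-\gamma E(u)}\le2B\big(1+(B-1)e^{-16\gamma/B^4}\big)^{b-1}.
\]
Fix $\gamma$ so large that $\Sigma\le p^{r_0\eta/8}$ for large $b$, and put $\delta=r_0\eta\ln2/(8\gamma)$.

Let $\pi(u)=e^{-\gamma E(u)}/\Sigma$ and $d=\lceil p^{\eta/2}\rceil$. Since $N\ln2\le n\ln p$, every $f$ that satisfies \eqref{eq:light} has
\[
\sum_l\ln\big(d\,\pi(f(\alpha_l))\big)\ge n\ln d-\tfrac14r_0\eta\,n\ln p\ge(1-r_0/2)\,n\ln d .
\]
For large $b$ this implies \eqref{eq:score} with $k=r\le(1-r_0)n$. Thus $M(\delta)\le p^{9d}\le\exp(N^\eta)$.
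\end{IEEEproof}

\begin{lemma}\label{lem:beta}
For every $\epsilon\in(0,1)$ there is $c>0$ such that $\beta_\sigma(\epsilon)\le e^{-cn}$ for all $\sigma\in(0,1/2]$.
\end{lemma}
\begin{IEEEproof}
Group the pairs in \eqref{eq:beta} by their difference $w=u(x)-u(x')\in\mathrm{RS}\setminus\{0\}$. We bound the contribution of a given $w$ in two ways.

First use the second term of the minimum. The expectation of $\sqrt{q_\sigma(a|\tilde Y_1)q_\sigma(a'|\tilde Y_1)}$ is $P(a)$ if $a=a'$, and is at most $Z\sqrt{P(a)P(a')}$ otherwise. Within a block, either word determines the other once $w_l$ is given. By the Cauchy--Schwarz inequality, a block contributes a factor of at most $Z$ if $w_l\ne0$, and a factor of $1$ if $w_l=0$. So $w$ contributes at most $Z^r$.

Next use the first term. Let $X$ and $X''$ be conditionally independent samples of $P_{\tilde Y}$. Their overlap is a sum of $N$ i.i.d.\ centered variables in $[-2,2]$. By Hoeffding's lemma, the moment generating function of each at $\epsilon/4$ is at most $e^{\epsilon^2/8}$. Tilt the joint law of one block by the exponential of $\epsilon/4$ times its overlap, and let $\pi$ be the law of $u_l(X)-u_l(X'')$ after the tilt. Put $\pi^n(w)=\prod_l\pi(w_l)$. The Chernoff argument gives
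\[
\Pr\{u(X)-u(X'')=w,\ O_{\tilde Y}(X,X'')>\epsilon N\}\le e^{-\epsilon^2N/8}\pi^n(w).
\]
Consequently,
\begin{equation}\label{eq:betasum}
\beta_\sigma(\epsilon)\le\sum_{w\in\mathrm{RS}}\min\big\{Z^r,\ e^{-\epsilon^2N/8}p^r\pi^n(w)\big\}.
\end{equation}

Let $\zeta=\epsilon^2/(32\ln B)$, $d=\lceil p^{1-\zeta}\rceil$ and $k=n-r$. We claim that
\begin{equation}\label{eq:layers}
\#\{w\in\mathrm{RS}:\ \pi^n(w)\ge p^{-r-j+2\zeta n}\}\le p^{9d+j},\qquad j=0,\dots,k .
\end{equation}
The case $j=k$ is trivial. For $j<k$, fix the $j$ leading coefficients of $f$ in \eqref{eq:grs}, which can be done in $p^j$ ways. Thus $f=f_0+f_1$, where $f_0$ is fixed and $\deg f_1<k-j$. Put $\pi_l(u)=\pi(v_l(f_0(\alpha_l)+u))$. For a word counted in \eqref{eq:layers},
\[
\sum_l\ln\big(d\,\pi_l(f_1(\alpha_l))\big)\ge n\ln d-(r+j-2\zeta n)\ln p\ge(k-j)\ln d+\zeta n\ln p .
\]
Here we used $\ln d\ge(1-\zeta)\ln p$ and $r+j\le n$. For large $b$, Lemma \ref{lem:count} leaves at most $p^{9d}$ choices of $f_1$. This proves the claim.

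In \eqref{eq:betasum}, use the bound $Z^r$ for the words counted at $j=0$, and the other bound for the rest. Over the words that are first counted at a given $j\ge1$, the sum of $p^r\pi^n(w)$ is at most $p^{9d+2\zeta n+1}$. Over the words that are never counted it is at most $p^{2\zeta n}$. Hence
\[
\beta_\sigma(\epsilon)\le p^{9d}Z^r+(n+1)\,p^{9d+2\zeta n+1}e^{-\epsilon^2N/8}.
\]
The lemma follows, since $d\ln p=o(n)$, $r\ge r_0n$ and $2\zeta n\ln p=\epsilon^2N/16+O(n)$.
\end{IEEEproof}

\begin{theorem}\label{thm:rs}
Fix $P$, $W$, $r_0>0$ and $\eta\in(0,1/2)$. There is a constant $K$ such that the following holds for every RS scheme with sufficiently large $b$ and $r_0\le r/n\le1-r_0$. For every $\Delta\in[N^\eta,N^{1-\eta}]$ there is a decoder, with inputs $Y$ and $\syn(X)$, for which
\[
\Pr\big\{\hat X\ne X,\ \imath(X|Y)\le r\ln p-K\Delta\ln N\big\}\le e^{-\Delta}.
\]
\end{theorem}
\begin{IEEEproof}
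Take $\delta$ from Lemma \ref{lem:M}, and then $\epsilon$ and $K$ from Theorem \ref{thm:general}. For large $b$ we have $|G|=p^r\le B^N$ and $M(\delta)\le e^\Delta$. Since $\Delta=o(n)$, Lemma \ref{lem:beta} gives $\beta_\sigma(\epsilon)\le e^{-K\Delta}$. So Theorem \ref{thm:general} applies.
\end{IEEEproof}

Note that the map $\syn$ in Theorem \ref{thm:rs} is deterministic. As a Slepian--Wolf encoder it involves no averaging, and it depends on the source only through the alphabet size and the rate.

\subsection{Normal approximation and moderate deviations}
We now return to channel coding. Let $H$ be the entropy of $P$, let $I$ be the mutual information, and let
\[
V=\sum_aP(a)\Var\big(\ln q(a|Y_1)\,\big|\,X_1=a\big).
\]
Assume $V>0$. If $W$ is a BMS channel and $P$ is uniform, put $\cT=\{0,1\}^N$. In that case $I=C$ and $V$ is the channel dispersion. Otherwise, let $\cT$ be a type class whose type differs from $P$ by at most $1/N$ in each entry. In both cases, for large $N$,
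\[
\Pr\{X\in\cT\}\ge N^{-B},\qquad\ln|\cT|\ge NH-O(\ln N).
\]

Given $X\in\cT$ and $\syn(X)=s$, the word $X$ is uniform on $\cC_s\cap\cT$. The ML decoder of this code is at least as good as the decoder of Theorem \ref{thm:rs}. Moreover, given $X\in\cT$, the syndromes with $|\cC_s\cap\cT|<|\cT|p^{-r}e^{-\Delta}$ have probability at most $e^{-\Delta}$. Average, over $s$, the ML error probability plus the indicator of these syndromes. Provided that the right side of \eqref{eq:avg} is less than $1$, we find a syndrome $s$ for which
\begin{align}
\ln|\cC_s\cap\cT|&\ge NH-r\ln p-\Delta-O(\ln N),\label{eq:size}\\
P_e(\cC_s\cap\cT)&\le\Pr\{\imath(X|Y)>r\ln p-K\Delta\ln N\mid X\in\cT\}+(N^B+1)e^{-\Delta}.\label{eq:avg}
\end{align}
Here $P_e(\cdot)$ denotes the average ML error probability.

Given $X=x\in\cT$, the variable $\imath(X|Y)$ is a sum of $N$ independent nonnegative terms. It has mean $N(H-I)+O(1)$ and variance $NV+O(1)$. The terms have bounded exponential moments, because $\E[1/q(a|Y_1)\mid X_1=a]\le1/P(a)$. Also $0<H-I<\ln B$ by the nondegeneracy assumptions. So whenever $r\ln p=N(H-I)+o(N)$, the ratio $r/n$ is bounded away from $0$ and $1$, as Theorem \ref{thm:rs} requires.

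\begin{corollary}\label{cor:normal}
Fix $P_e\in(0,1)$ and $\eta\in(0,1/2)$. For sufficiently large $b$ and any evaluation points, there are $r$ and $s$ such that $\cC_s\cap\cT$ has ML error probability at most $P_e$ and
\[
\ln|\cC_s\cap\cT|\ge NI-\sqrt{NV}\,Q^{-1}(P_e)-N^{\eta},
\]
where $Q$ is the Gaussian tail function.
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:rs} with $\eta/2$ in place of $\eta$ and with $\Delta=N^{\eta/2}$. Let $r$ be the least integer with
\[
r\ln p\ge N(H-I)+\sqrt{NV}\,Q^{-1}(P_e)+(K+1)\Delta\ln N .
\]
By the Berry--Esseen theorem, the first term in \eqref{eq:avg} is at most $P_e-N^{-1/2}$ for large $N$. The second term is $o(N^{-1/2})$. The size bound follows from \eqref{eq:size}.
\end{IEEEproof}

\begin{corollary}\label{cor:moderate}
Fix $\gamma\in(0,1/2)$. There are codes $\cC_s\cap\cT$ with rate at least $I-N^{-\gamma}$ and ML error probability at most
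\[
\exp\Big\{-(1-o(1))\frac{N^{1-2\gamma}}{2V}\Big\}.
\]
\end{corollary}
\begin{IEEEproof}
Take $\Delta=N^{1-3\gamma/2}$, and let $r$ be the largest integer with $r\ln p\le N(H-I)+N^{1-\gamma}-2\Delta$. The rate follows from \eqref{eq:size}. In \eqref{eq:avg} the threshold exceeds the mean by $(1-o(1))N^{1-\gamma}$. The Chernoff bound with parameter $N^{-\gamma}/V$ gives the stated estimate for the first term. The second term is negligible, since $\Delta\gg N^{1-2\gamma}$.
\end{IEEEproof}

The corollaries apply to every discrete memoryless channel (DMC) of positive dispersion. Choose a capacity achieving $P$ that minimizes $V$, discard the inputs outside its support, and merge inputs with identical rows. The first assumption of Section \ref{sec:background} then holds. So does the second, since otherwise the remaining channel would be noiseless and $V$ would vanish.

\section{Comparison with known bounds}\label{sec:comparison}
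We first compare with the converse. On a BMS channel with uniform $P$, the law of $\imath(X|Y)$ given $X=x$ does not depend on $x$. The converse bounds in \cite{ppv} then show that every code of rate $R$ satisfies
\[
P_e\ge\Pr\{\imath(X|Y)>N(\ln2-R)+\Delta\}-e^{-\Delta}\qquad\text{for all }\Delta>0 .
\]
Hence Corollary \ref{cor:normal} is optimal up to its last term, and the exponent in Corollary \ref{cor:moderate} is optimal. For a DMC the same conclusions follow from \cite{strassen,ppv}, for $P_e<1/2$, and from \cite{aw}.

Next consider a binary linear code of length $N$ and dimension $k$, with $A_w$ words of weight $w$. Suppose that
\begin{equation}\label{eq:spectrum}
A_w\le e^{\Lambda}\binom Nw2^{k-N},\qquad w=1,\dots,N .
\end{equation}
The Shulman--Feder bound \cite{sf} treats such a code as a random code that carries $\Lambda$ additional nats. It gives the normal approximation when $\Lambda=o(\sqrt N)$. Theorem \ref{thm:general} shows that, when the dual distance is large, this penalty disappears for every $\Lambda=o(N)$.

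\begin{corollary}\label{cor:linear}
Consider binary linear codes that satisfy \eqref{eq:spectrum} with $\Lambda=o(N)$ and have dual distance at least $\delta N$, where $\delta>0$ is fixed. On every BMS channel with $0<C<\ln2$ there is a constant $K$ such that, for large $N$, their ML error probability satisfies
\[
P_e\le\Pr\{\imath(X|Y)>(N-k)\ln2-K\ln^2N\}+1/N .
\]
\end{corollary}
\begin{IEEEproof}
Let $G=\F_2^{N-k}$, and let $h_i$ be the columns of a parity check matrix of full rank. The sum in \eqref{eq:M} is four times the weight of a dual codeword, so $M(\delta)=1$. Let $X$ and $X''$ be conditionally independent samples of $P_{\tilde Y}$. The probability
\[
\Pr\{X\oplus X''=c,\ O_{\tilde Y}(X,X'')>\epsilon N\}
\]
depends only on the weight of $c$. By Hoeffding's inequality, its sum over all $c\in\F_2^N$ is at most $e^{-\epsilon^2N/8}$. So \eqref{eq:spectrum} gives $\beta_\sigma(\epsilon)\le e^{\Lambda-\epsilon^2N/8}$. Now apply Theorem \ref{thm:general} with $\Delta=\ln N$, and recall that all cosets of a linear code have the same ML error probability on a BMS channel.
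\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
The parity checks of RS codes over prime fields were shown to perform as well as random ones, up to $N^{o(1)}$ nats. The resulting codes attain the dispersion and the moderate deviations exponent of every BMS channel and of every DMC with positive dispersion. The proof rests on a general bound whose main hypothesis can be checked on the exponential scale.

The result has three limitations. The coset used for channel coding is obtained by averaging. No efficient channel encoder or decoder is provided. Finally, the proof of Lemma \ref{lem:count} requires a large characteristic, so it does not cover RS codes over $\F_{2^m}$ or the binary BCH codes simulated in \cite{gb}. The second order behavior of those codes is not settled here.

\appendices
\section{Proof of Lemma \ref{lem:recursion}}\label{app:recursion}
The constants $\kappa\le1/B$, $\omega$ and $\epsilon$ are chosen at the end. Write $m=m(\theta,\lambda)$ and $\beta=\beta_\sigma(\epsilon)$. We often suppress the dependence on the output word $y$. Define
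\[
\psi(v)=\min\{1,\ (v-\lambda)^+/\omega\},\qquad\Psi(v)=\big(\sqrt v-\sqrt{\theta/\kappa}\big)^+,
\]
and
\[
w(x)=P_y(x)\,\psi(\imath_y(x))^2,\qquad F(s)=\sum_{x\in\cC_s}w(x),\qquad\varphi(s,y)=\Psi(F(s)).
\]
Then $S_{\lambda+\omega}\le F\le S_\lambda$ and $w(x)\le e^{-\lambda}$. Put $\|\varphi\|^2=\E\sum_s\varphi(s,\tilde Y)^2$. If $F(s)\ge4\theta/\kappa$ then $\varphi^2\ge F(s)/4$. Hence
\begin{equation}\label{eq:mphi}
m(4\theta/\kappa,\lambda+\omega)\le4\|\varphi\|^2 .
\end{equation}
Call $s$ \emph{crowded} if $F(s)\ge\theta$. By the definition of $m$,
\begin{equation}\label{eq:crowded}
\E\sum_{s\text{ crowded}}F(s)\le\E\sum_{s\text{ crowded}}S_\lambda(s)\le m .
\end{equation}

Let $F_i$ be defined in the same way as $F$, but with coordinate $i$ deleted:
\[
F_i(t)=\sum_{x_{\sim i}:\ \sum_{j\ne i}x_jh_j=t}P_y(x_{\sim i})\,\psi\big(-\ln P_y(x_{\sim i})\big)^2,
\]
where $P_y(x_{\sim i})=\prod_{j\ne i}q_\sigma(x_j|y_j)$. This function does not depend on $y_i$. We bound the sum over $i$ of
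\[
\cE_i=\E\sum_{t\in G}\big(\varphi(t+X_ih_i,\tilde Y)-\Psi(F_i(t))\big)^2
\]
from below and from above.

\emph{Lower bound.} Let $\hat\varphi(\chi,y)=|G|^{-1/2}\sum_s\varphi(s,y)\overline{\chi(s)}$. The Fourier transform of $t\mapsto\varphi(t+X_ih_i,\tilde Y)$ is $\hat\varphi(\chi,\tilde Y)\chi(h_i)^{X_i}$. Apply Plancherel's identity, and condition on all outputs other than $\tilde Y_i$. The transform of $\Psi(F_i)$ is then a constant. The mean square distance to a constant is at least the variance, so Lemma \ref{lem:var} gives
\[
\cE_i\ge\frac\tau{20}\sum_\chi|1-\chi(gh_i)|^2\ \E|\hat\varphi(\chi,\tilde Y)|^2 .
\]
Since $\sum_sF(s)\le1$, the function $\varphi(\cdot,y)$ is supported on at most $1/\theta$ points. By the Cauchy--Schwarz inequality,
\[
|\hat\varphi(\chi,y)|^2\le\frac{1}{\theta|G|}\sum_s\varphi(s,y)^2 .
\]
As $\theta|G|\ge2M(\delta)$, the characters counted in \eqref{eq:M} account for at most half of $\|\varphi\|^2$. Therefore
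\begin{equation}\label{eq:lower}
\frac1N\sum_i\cE_i\ge\frac{\tau\delta}{40}\|\varphi\|^2 .
\end{equation}

\emph{Upper bound.} Write $q_{i,a}=q_\sigma(a|y_i)$ and substitute $s=t+ah_i$. Then
\begin{equation}\label{eq:Ei}
\cE_i=\E\sum_s\sum_aq_{i,a}\big(\Psi(F(s))-\Psi(F_i(s-ah_i))\big)^2 .
\end{equation}
Let $U_i(s,a)$ be the sum of $w(x)$ over the words $x\in\cC_s$ with $x_i=a$. For these words $\imath_y(x)=-\ln P_y(x_{\sim i})+\ln(1/q_{i,a})$. Since $\psi$ is nondecreasing,
\begin{equation}\label{eq:dom}
F(s)\ge U_i(s,a)\ge q_{i,a}F_i(s-ah_i).
\end{equation}

Consider first the terms of \eqref{eq:Ei} with $q_{i,a}<\kappa$. For a given $y$ they add up to at most
\[
B\kappa\Big(\sum_s\Psi(F(s))^2+\sum_t\Psi(F_i(t))^2\Big).
\]
Choose $a^*$ with $q_{i,a^*}\ge1/B\ge\kappa$. If $\Psi(F_i(t))>0$, then \eqref{eq:dom} shows that $t+a^*h_i$ is crowded and that $\Psi(F_i(t))^2\le BF(t+a^*h_i)$. By \eqref{eq:crowded}, these terms contribute at most
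\begin{equation}\label{eq:part1}
B(B+1)\kappa\,m
\end{equation}
to $\cE_i$.

Now consider a term with $q_{i,a}\ge\kappa$. By \eqref{eq:dom} it vanishes unless $s$ is crowded. Since $|\Psi(v)-\Psi(v')|\le|\sqrt v-\sqrt{v'}|$, it is at most
\begin{equation}\label{eq:split}
2\Big(\sqrt{U_i(s,a)}-\sqrt{q_{i,a}F_i(s-ah_i)}\Big)^2+2\Big(\sqrt{q_{i,a}F(s)}-\sqrt{U_i(s,a)}\Big)^2 .
\end{equation}
By the triangle inequality in $\ell^2$, the first square is at most
\[
\sum_{x\in\cC_s,\ x_i=a}P_y(x)\Big(\psi(\imath_y(x))-\psi\big(\imath_y(x)-\ln(1/q_{i,a})\big)\Big)^2 .
\]
The difference of the values of $\psi$ is at most $\ln(1/\kappa)/\omega$, and it vanishes if $\imath_y(x)<\lambda$. Summing over $a$ and over crowded $s$, and using \eqref{eq:crowded}, the first part of \eqref{eq:split} contributes at most
\begin{equation}\label{eq:part2}
2\big(\ln(1/\kappa)/\omega\big)^2m
\end{equation}
to $\cE_i$.

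For the second part, fix a crowded $s$. Let $\nu_s=w/F(s)$, which is a probability distribution on $\cC_s$, and let $\nu_{s,i}(a)=U_i(s,a)/F(s)$ be its marginals. If $x$ and $x'$ are independent samples of $\nu_s$, then
\[
z_s\triangleq\frac1N\sum_{i,a}\big(\nu_{s,i}(a)-q_{i,a}\big)^2
\]
is the expectation of $O_y(x,x')/N$. Let $b_s$ be the probability that $x\ne x'$ and $O_y(x,x')>\epsilon N$. The probability that $x=x'$ is at most $e^{-\lambda}/\theta\le\epsilon/2$. Since $O_y\le2N$, it follows that $z_s\le2\epsilon+2b_s$.

Use $(\sqrt v-\sqrt{v'})^2\le|v-v'|$, the Cauchy--Schwarz inequality, and $2\sqrt{\epsilon z_s}\le\epsilon+z_s$. The second part of \eqref{eq:split}, summed over $a$ and averaged over $i$, is then at most
\[
2F(s)\sqrt{Bz_s}\le3\sqrt{B\epsilon}\,F(s)+2\sqrt{B/\epsilon}\ F(s)b_s .
\]
The product $F(s)b_s$ is the sum of $w(x)w(x')/F(s)$ over those pairs of $\cC_s$ that appear in \eqref{eq:beta}. We have $w\le P_y$, $F(s)\ge\theta\ge1/|G|$ and $F(s)\ge\sqrt{w(x)w(x')}$. So each summand is at most the minimum in \eqref{eq:beta}, and $\E\sum_{s\text{ crowded}}F(s)b_s\le\beta$. The second part of \eqref{eq:split} therefore contributes at most
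\begin{equation}\label{eq:part3}
3\sqrt{B\epsilon}\ m+2\sqrt{B/\epsilon}\ \beta
\end{equation}
to $\frac1N\sum_i\cE_i$.

Combining \eqref{eq:mphi} and \eqref{eq:lower} with \eqref{eq:part1}, \eqref{eq:part2} and \eqref{eq:part3}, we obtain
\[
m(4\theta/\kappa,\lambda+\omega)\le\frac{160}{\tau\delta}\left[\Big(B(B+1)\kappa+\frac{2\ln^2(1/\kappa)}{\omega^2}+3\sqrt{B\epsilon}\Big)m+2\sqrt{B/\epsilon}\ \beta\right].
\]
Choose $\kappa$ small, then $\omega$ large, and then $\epsilon\le\tau/8$ small, so that the coefficient of $m$ is at most $e^{-1}$.
\hfill\IEEEQED

\section{Proof of Lemma \ref{lem:count}}\label{app:count}
Let $f^{(j)}$ denote the $j$th Hasse derivative, defined by $f(T+t)=\sum_jf^{(j)}(T)t^j$. For a polynomial $\Phi\in\F_p[T,D_0,\dots,D_d]$ write
\[
\Phi[f]=\Phi(T,f,f^{(1)},\dots,f^{(d)})\in\F_p[T].
\]
Following \cite{bcpzz}, we construct a nonzero $\Phi$ with $\Phi[f]=0$ for every $f$ that satisfies \eqref{eq:score}. We then count the solutions of this equation.

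\emph{Monomials.} Put $\ell=\ln d\ge2$, $m=d^2$ and $\Omega=dm$. The simplex $\{\xi\in\mathbb R_{\ge0}^d:\sum_jj\xi_j\le\Omega\}$ has volume $\cV=\Omega^d/(d!)^2$. For a uniform point of it,
\[
\E\sum_j\xi_j=\sum_{j=1}^d\frac{\Omega}{j(d+1)}\le m(\ell+1).
\]
By Markov's inequality, the part of the simplex where $\sum_j\xi_j\le m(\ell+2)$ has volume at least $\cV/(\ell+2)\ge\cV/(2\ell)$. Rounding the coordinates down shows that the set
\[
\mathcal A=\Big\{e\in\mathbb Z_{\ge0}^d:\ \sum_jje_j\le\Omega,\ \ \sum_je_j\le m(\ell+2)\Big\}
\]
has at least $\cV/(2\ell)$ elements. In the other direction, attaching a unit cube to each lattice point gives, for $\mu\ge0$,
\begin{equation}\label{eq:inflate}
\#\Big\{e\in\mathbb Z_{\ge0}^d:\ \sum_jje_j\le\Omega+\mu\Big\}\le\frac{(\Omega+\mu+d^2)^d}{(d!)^2}\le\cV\exp(\mu/m+1).
\end{equation}
We take $\Phi$ in the span of the monomials $T^aD_0^{e_0}D_1^{e_1}\cdots D_d^{e_d}$ with $0\le a<nm$, $0\le e_0<m$ and $(e_1,\dots,e_d)\in\mathcal A$. There are at least $nm^2\cV/(2\ell)$ of them. Their total degree in $D_0,\dots,D_d$ is at most $m(\ell+3)$. So, for $\deg f<k$,
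\begin{equation}\label{eq:degree}
\deg\Phi[f]<nm+km(\ell+3)\le m(k\ell+4n).
\end{equation}

\emph{Interpolation.} For each $l$ and each $u\in\F_p$ define
\[
\mu_{l,u}=\Big\lfloor m\ln\max\Big\{1,\frac{d\,\pi_l(u)}{12\ell^3}\Big\}\Big\rfloor\le m\ell .
\]
With new variables $t$ and $E$, we require that
\begin{equation}\label{eq:interp}
\Phi\Big(\alpha_l+t,\ \ u-\sum_{j=1}^d(-t)^jD_j+t^{d+1}E,\ \ D_1,\dots,D_d\Big)\equiv0\pmod{t^{\mu_{l,u}}}.
\end{equation}
A monomial $t^iE^cD_1^{e_1}\cdots D_d^{e_d}$ can occur on the left only if $c\le i/(d+1)$ and $\sum_jje_j\le\Omega+i$. The second restriction holds because each factor $D_j$ produced by the substitution comes with a factor $t^j$. If $\mu=\mu_{l,u}\ge1$, then by \eqref{eq:inflate} the number of linear conditions in \eqref{eq:interp} is at most
\[
\mu\Big(\frac\mu d+1\Big)\cV\exp(\mu/m+1)\le\frac{2m^2\ell^2}{d}\cdot\cV\cdot\frac{\exp(1)\,d\,\pi_l(u)}{12\ell^3}<\frac{m^2\cV}{2\ell}\,\pi_l(u).
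\]
If $\mu_{l,u}=0$ there is no condition. Summing over $u$ and $l$, there are fewer conditions than monomials. Hence a nonzero $\Phi$ exists.

The identity $f(\alpha_l)=\sum_j(-t)^jf^{(j)}(\alpha_l+t)$ can be written as
\[
f(\alpha_l+t)=f(\alpha_l)-\sum_{j=1}^d(-t)^jf^{(j)}(\alpha_l+t)+t^{d+1}E(t)
\]
for a polynomial $E(t)$. By \eqref{eq:interp}, $\Phi[f]$ vanishes at $\alpha_l$ to order at least $\mu_{l,f(\alpha_l)}$. If $f$ satisfies \eqref{eq:score}, then
\[
\sum_l\mu_{l,f(\alpha_l)}\ge m\big(k\ell+n(7-\ln12)\big)-n\ge m(k\ell+4n).
\]
Together with \eqref{eq:degree}, this forces $\Phi[f]=0$.

\emph{Counting the solutions.} Consider nonzero polynomials $\Phi$ with degree less than $nm$ in $T$ and total degree at most $\nu$ in $D_0,\dots,D_d$, where $\nu\le m(\ell+3)$ is an integer. Let $\mathcal N(\nu)$ be the largest number of solutions $f$, of degree less than $k$, to an equation $\Phi[f]=0$ of this kind. Clearly $\mathcal N(0)=0$. We claim that, for $\nu\ge1$,
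\begin{equation}\label{eq:roots}
\mathcal N(\nu)\le\mathcal N(\nu-1)+2p^{4(2d+1)} .
\end{equation}
Write $\Phi_j=\partial\Phi/\partial D_j$.

Suppose first that every $\Phi_j$ is the zero polynomial. Then $\Phi=\sum_{a=0}^{p-1}T^a\Theta_a^p$ for polynomials $\Theta_a$ over $\F_p$ whose degree in $D_0,\dots,D_d$ is less than $\nu$. The polynomials $T^a\Theta_a[f]^p$ involve exponents from different residue classes modulo $p$. So $\Phi[f]=0$ implies $\Theta_a[f]=0$ for every $a$. Some $\Theta_a$ is nonzero, and hence there are at most $\mathcal N(\nu-1)$ solutions.

Suppose next that some $\Phi_j$ is nonzero. Then at most $\mathcal N(\nu-1)$ solutions satisfy $\Phi_j[f]=0$ for all $j$. For each other solution, let $j(f)$ be the largest $j$ with $\Phi_j[f]\ne0$. As in \eqref{eq:degree}, the degree of $\Phi_{j(f)}[f]$ is less than $p^3(\ln p+4)\le p^4/2$. By averaging, there is a point $x_0\in\F_{p^4}$ at which $\Phi_{j(f)}[f]$ does not vanish for at least half of these solutions.

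Let $f$ and $f'$ be two distinct solutions in that half, and let $v$ be the order of vanishing of $R=f'-f$ at $x_0$. Then $v<k\le p$. Assume that $v>2d$, and put $j=j(f)$. Taylor expansion gives
\[
0=\Phi[f']-\Phi[f]=\sum_{i=0}^{j}\Phi_i[f]\,R^{(i)}+\big(\text{terms at least quadratic in }R,R^{(1)},\dots,R^{(d)}\big).
\]
The term with $i=j$ has order exactly $v-j$ at $x_0$, because $\binom vj\not\equiv0\pmod p$. The terms with $i<j$ have larger order. The remaining terms have order at least $2(v-d)>v$. This is a contradiction, so $v\le2d$. The solutions in that half are therefore distinguished by their first $2d+1$ Taylor coefficients at $x_0$. This proves \eqref{eq:roots}.

Finally, $2m(\ell+3)\le p^3$ for $p\ge17$. The number of solutions is thus at most $p^{8d+7}\le p^{9d}$.
\hfill\IEEEQED

\end{document}
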